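\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cp}{\mathbb{CP}^1}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\ECR}{\mathcal{ECR}}
\newcommand{\oR}[2]{\mathcal{R}_{#1}^{#2}}
\newcommand{\cR}[2]{\overline{\mathcal{R}_{#1}^{#2}}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rank}{rank}

\begin{document}

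\title[The Poisson degeneracy locus of a flag variety: a short proof]
{A short proof of the structure theorem for the Poisson degeneracy locus of a flag variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casbi, Masoomi and Yakimov determined the zero locus of the standard Poisson structure on the flag variety of a complex semisimple group. It is a connected union of Richardson varieties isomorphic to powers of the projective line, its dimension is the reflection length of the longest Weyl group element, and as a scheme it need not be reduced. We give a short proof of these results that is uniform in the Lie type. The isomorphisms with $(\mathbb{CP}^1)^d$ are built one factor at a time from Segre embeddings, the dimension is obtained from a recursion on involutions, and non-reducedness is detected in a single weight space. The proof extends to partial flag varieties. It also shows that the scheme is reduced only when all simple factors of the group have rank one.
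\end{abstract}

\maketitle

\section{Introduction}

\subsection{The degeneracy locus of the standard Poisson structure}
The zero scheme $D_0(X,\pi)$ of the bivector field of a smooth Poisson variety $(X,\pi)$ is the smallest of its Poisson degeneracy loci. These loci are the subject of Bondal's conjecture on Fano Poisson varieties, see \cite{P,GP}.

Let $G$ be a connected complex semisimple Lie group with opposite Borel subgroups $B_\pm$, maximal torus $T=B_+\cap B_-$, Weyl group $W$ and positive roots $\Delta_+$. The flag variety $G/B_+$ carries the standard Poisson structure
\begin{equation}\label{eq:pi}
\pi=\sum_{\beta\in\Delta_+}\chi(e_\beta)\wedge\chi(f_\beta).
\end{equation}
Here $\chi$ is the infinitesimal action, and $e_\beta,f_\beta$ are root vectors of weights $\beta,-\beta$ that are dual under an invariant form. The $T$-orbits of symplectic leaves are known \cite{EL,GY} to be the open Richardson varieties
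\[
\oR{v}{w}=B_-vB_+/B_+\cap B_+wB_+/B_+,\qquad v\le w\in W .
\]

\subsection{Earlier work}
The structure of $D_0(G/B_+,\pi)$ was found by Casbi, Masoomi and Yakimov \cite{CMY}. Powers of $\cp$ attached to orthogonal roots had appeared before in Ohn's work on quantum flag varieties \cite{Ohn}, and condition (4) below in work of Heckenberger and Kolb \cite{HK}. Gashi and Yakimov \cite{GaY} recently proved the converse of Theorem B(i) below, quoting \cite{CMY} for the direct statement. We know of no proof of the theorems of \cite{CMY} other than the original one.

\subsection{Results}
We reprove the three main theorems of \cite{CMY}. Write $l$ for the length function on $W$ and $l_\Delta$ for the reflection length.

\begin{thmA}
Let $v\le w$ in $W$ and $d=l(w)-l(v)$. The following are equivalent:
\begin{enumerate}
\item $\dim\Ker(vw^{-1}+1)=d$;
\item $(vw^{-1})^2=1$ and $l_\Delta(vw^{-1})=d$;
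\item $v=s_{\gamma_1}\cdots s_{\gamma_d}w$ with $\gamma_1,\dots,\gamma_d\in\Delta_+$ pairwise orthogonal;
\item some (equivalently, every) reduced word of $w$ has a reduced subword with value $v$ whose omitted roots (see \S\ref{sec:words}) are pairwise orthogonal.
\end{enumerate}
If $\ECR(W)$ is the set of these pairs, then
\[
D_0(G/B_+,\pi)_{\red}=\bigsqcup_{(v,w)\in\ECR(W)}\oR{v}{w}.
\]
\end{thmA}

\begin{thmB}
Let $(v,w)\in\ECR(W)$ and $d=l(w)-l(v)$. Then $\oR{v}{w}$ is a single $T$-orbit, and:
\begin{enumerate}
\item[(i)] $\cR{v}{w}\simeq(\cp)^d$, with the open Richardson varieties in $\cR{v}{w}$ corresponding to the $(\C^\times)^d$-orbits;
\item[(ii)] the Bruhat interval $[v,w]$ is a Boolean lattice of rank $d$;
\item[(iii)] the Deodhar decomposition of $\oR{v}{w}$ has one stratum, $(\C^\times)^d$;
\item[(iv)] the Kazhdan--Lusztig $R$-polynomial is $R_{v,w}(q)=(q-1)^d$.
\end{enumerate}
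\end{thmB}

Order $\ECR(W)$ by setting $(v',w')\le(v,w)$ when $v\le v'\le w'\le w$.

\begin{thmC}
\leavevmode
\begin{enumerate}
\item[(i)] The variety $D_0(G/B_+,\pi)_{\red}$ is connected. Its irreducible components are the $\cR{v}{w}\simeq(\cp)^{l(w)-l(v)}$ with $(v,w)$ maximal in $\ECR(W)$.
\item[(ii)] Its dimension is $l_\Delta(w_0)=\sharp\mathcal B$, where $w_0\in W$ is the longest element and $\mathcal B$ is Kostant's cascade. It need not be equidimensional.
\item[(iii)] The scheme $D_0(G/B_+,\pi)$ is reduced if and only if every simple factor of $G$ has rank one.
\end{enumerate}
\end{thmC}

Part (iii) sharpens \cite{CMY}, where non-reducedness is shown for $SL_3$ and $SL_4$. The extension of Theorems A and B to $G/P$, also due to \cite{CMY}, is Theorem \ref{thm:partial}.

The original proof has two long steps. The first concerns a map $\kappa\colon(\cp)^d\to G/B_+$. There, $\kappa$ is shown to be well defined by an analysis of convex orders and commutator relations. It is then shown to be injective, to be onto $\cR{v}{w}$ (through the Marsh--Rietsch parametrization), and to be an immersion. We keep the map and replace all four verifications by one induction. The key point is that the Borel subgroup of the new $SL_2$ preserves the previous Richardson variety while its torus acts trivially there. Hence the whole Borel subgroup acts trivially, and the new factor $\cp$ is attached by a Segre embedding.

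The second long step is the dimension formula. In \cite{CMY} both the upper bound and the construction attaining it go through the Cartan types, and the construction also needs an induction over the Heisenberg pairs of the cascade. Here the bound is a remark about dominant vectors. It is attained because \emph{every} involution has the form $vw^{-1}$ with $(v,w)\in\ECR(W)$ (Lemma \ref{lem:inv}).

No result of \cite{CMY} is used, and neither is the classification of symplectic leaves: we compute the rank of $\pi$ directly. Beyond textbook Lie theory, we rely only on the facts listed in \S\ref{sec:flags}.

\section{Background material on semisimple Lie groups}

This section fixes notation and lists the facts that we quote.

\subsection{Roots and root subgroups}
We may take $G$ to be simply connected. Let $\g=\nn_-\oplus\tor\oplus\nn_+$ be its Lie algebra and $\bb_\pm=\tor\oplus\nn_\pm$. Write $a=a_-+a_0+a_+$ for the components of $a\in\g$. Let $U_\pm$ be the unipotent radical of $B_\pm$. Let $\Delta$ be the root system, with simple roots $\alpha_i$ and simple reflections $s_i$, and put $N=\sharp\Delta_+$. Fix a nondegenerate invariant symmetric form $(\cdot,\cdot)$ on $\g$ that induces a positive definite form on $\R\Delta$. In \eqref{eq:pi} we have $(e_\beta,f_\beta)=1$. For $u\in W$ put
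\[
E(u)=\{x\in\R\Delta\mid ux=-x\}.
\]
Thus $\dim E(u)=\dim\Ker(u+1)$, whether the kernel is taken in $\tor$ or in $\tor^*$. A representative of $u$ in $N_G(T)$ is written $\dot u$.

For $\beta\in\Delta_+$, the root subgroups $U_{\pm\beta}=u_{\pm\beta}(\C)$ generate a subgroup $L_\beta\simeq SL_2(\C)$. It has the Borel subgroup $B_\beta=\beta^\vee(\C^\times)U_\beta$, and we choose $\dot s_\beta\in L_\beta$. We identify $L_\beta/B_\beta$ with $\cp$ by $z\mapsto u_{-\beta}(z)B_\beta$ and $\infty\mapsto\dot s_\beta B_\beta$. Conjugation by $t\in T$ then becomes $z\mapsto\beta(t)^{-1}z$.

\subsection{Reduced words}\label{sec:words}
A reduced word $(i_1,\dots,i_l)$ of $w$ determines the positive roots $\beta_k=s_{i_1}\cdots s_{i_{k-1}}(\alpha_{i_k})$. We have $v\le w$ if and only if the word has a reduced subword with value $v$. If such a subword omits the positions $p_1<\dots<p_d$, then $d=l(w)-l(v)$, and we call $\gamma_j=\beta_{p_j}$ its \emph{omitted roots}. Deleting the letters from right to left gives
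\begin{equation}\label{eq:omit}
v=s_{\gamma_1}\cdots s_{\gamma_d}w .
\end{equation}

\subsection{Schubert and Richardson varieties}\label{sec:flags}
Let $X^w$ be the closure of $B_+wB_+/B_+$ and $X_v$ the closure of $B_-vB_+/B_+$.

\begin{enumerate}
\item[(R1)] The set $\oR{v}{w}$ is nonempty if and only if $v\le w$. In that case
\[
\cR{v}{w}=X_v\cap X^w=\bigsqcup_{v\le v'\le w'\le w}\oR{v'}{w'}
\]
is irreducible of dimension $l(w)-l(v)$. Its $T$-fixed points are the $uB_+$ with $u\in[v,w]$. See \cite{R} and \cite[Lemma 1]{BL}.

\item[(R2)] Let $\alpha$ be a simple root. If $s_\alpha w<w$, then $X^w$ is $L_\alpha$-stable. If $s_\alpha v>v$, then $X_v$ is $L_\alpha$-stable.

\item[(R3)] Let $\mu$ be a regular dominant cocharacter of $T$. If $x\in\oR{v}{w}$, then $\mu(t)x$ tends to $wB_+$ as $t\to0$ and to $vB_+$ as $t\to\infty$. (Conjugation by $\mu(t)$ contracts $U_+$ in the first limit and $U_-$ in the second.)

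\item[(R4)] Each reduced word of $w$ gives a partition of $\oR{v}{w}$ into Deodhar strata $(\C^\times)^n\times\C^m$ with $n+2m=l(w)-l(v)$. The polynomial $R_{v,w}(q)$ is the sum of $(q-1)^nq^m$ over the strata. The strata are $T$-stable, since they are defined by the $B_-$-orbits of the images of a point under the $T$-equivariant projections from $B_+wB_+/B_+$ to the cells $B_+s_{i_1}\cdots s_{i_k}B_+/B_+$. See \cite{D} and \cite[\S4]{MR}.
\end{enumerate}

\section{The stratification of the degeneracy locus}

In this section we compute the rank of $\pi$, establish two lemmas on Weyl groups, and deduce Theorem A.

\subsection{The rank of the standard Poisson structure}
The next formula is known. Our proof is the computation of Evens and Lu \cite[\S4]{EL}, specialized to $G/B_+$ and written without Lagrangian subalgebras.

\begin{proposition}\label{prop:rank}
For every $x\in\oR{v}{w}$,
\[
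\rank\pi(x)=l(w)-l(v)-\dim E(vw^{-1}).
\]
\end{proposition}

\begin{proof}
Write $x=gB_+$, $\bb_x=\Ad_g\bb_+$ and $\nn_x=\Ad_g\nn_+$. The tangent space at $x$ is $\g/\bb_x$, and the form identifies its dual with $\nn_x$. The map
\[
c\colon\bb_x\to\tor,\qquad c(y)=(\Ad_{g^{-1}}y)_0,
\]
does not depend on the choice of $g$, and its kernel is $\nn_x$.

Contracting $\pi(x)$ with $a\in\nn_x$ gives $a_--a_+$ modulo $\bb_x$. So the kernel of $\pi(x)$ is
\begin{equation}\label{eq:kernel}
K_x=\{a\in\nn_x\mid a_+-a_-\in\bb_x\}.
\end{equation}
Set $y_\pm=a_\pm+\frac12a_0$, so that $y_++y_-=a$ and $y_+-y_-=a_+-a_-$. This identifies $K_x$ with the space of pairs
\[
y_\pm\in\bb_\pm\cap\bb_x\quad\text{such that}\quad (y_+)_0=(y_-)_0,\quad c(y_+)+c(y_-)=0 .
\]

Write $x=n\dot wB_+$ with $n\in U_+$. The elements of $\bb_+\cap\bb_x$ are the $y_+=\Ad_n(h+m)$ with $h\in\tor$ and $m$ in the space $\nn_+\cap\Ad_{\dot w}\nn_+$ of dimension $N-l(w)$. They satisfy $(y_+)_0=h$ and $c(y_+)=w^{-1}h$.

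Likewise, write $x=n'\dot vB_+$ with $n'\in U_-$. The elements of $\bb_-\cap\bb_x$ are the $y_-=\Ad_{n'}(h'+m')$ with $h'\in\tor$ and $m'$ in the space $\nn_-\cap\Ad_{\dot v}\nn_+$ of dimension $l(v)$. They satisfy $(y_-)_0=h'$ and $c(y_-)=v^{-1}h'$.

The two conditions on $y_\pm$ therefore read $h'=h$ and $(vw^{-1}+1)h=0$. Hence $\dim K_x=N-l(w)+l(v)+\dim E(vw^{-1})$, and the rank is $N-\dim K_x$.
\end{proof}

\subsection{Products of reflections and involutions}
The first lemma is in \cite[\S3]{CMY}, with a different proof.

\begin{lemma}\label{lem:orth}
Let $u=s_{\gamma_1}\cdots s_{\gamma_d}$ with $\gamma_j\in\Delta$. Then $E(u)\subseteq\Span(\gamma_1,\dots,\gamma_d)$, and $\dim E(u)=d$ if and only if the $\gamma_j$ are pairwise orthogonal.
\end{lemma}

\begin{proof}
Let $V$ be the real span of the $\gamma_j$. Since $ux-x\in V$ for all $x$, we have $E(u)\subseteq V$. If the $\gamma_j$ are pairwise orthogonal, then $\dim V=d$ and $u=-1$ on $V$.

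Conversely, let $\dim E(u)=d\ge1$, so that $E(u)=V$. Then
\[
V\cap\gamma_1^\perp\subseteq E(s_{\gamma_1}u)\subseteq\Span(\gamma_2,\dots,\gamma_d).
\]
The space on the left has dimension $d-1$, so both inclusions are equalities. Thus $\gamma_1$ is orthogonal to the other roots, and induction applies to $s_{\gamma_1}u$.
\end{proof}

The second lemma uses the Richardson--Springer recursion on involutions \cite{RS}, whose number of steps was related to reflection length by Hultman \cite[Theorem 4.8]{H}. We use it to produce a comparable pair in the Bruhat order.

\begin{lemma}\label{lem:inv}
Let $u\in W$ and $u^2=1$. There are $v\le w$ with
\[
u=wv^{-1}=vw^{-1},\qquad l(w)+l(v)=l(u),\qquad l(w)-l(v)=\dim E(u).
\]
Moreover, $l_\Delta(u)=\dim E(u)$.
\end{lemma}

\begin{proof}
We induct on $l(u)$, taking $v=w=1$ for $u=1$. For $u\ne1$, choose a simple root $\alpha$ with $u\alpha<0$, and put $s=s_\alpha$. We define a shorter involution $u'$, and let $(v',w')$ be the pair attached to it by induction.
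\begin{itemize}
\item If $u\alpha=-\alpha$, let $u'=su=us$. Then $l(u')=l(u)-1$ and $E(u)=E(u')\oplus\R\alpha$. Put $(v,w)=(v',sw')$.
\item If $u\alpha\neq-\alpha$, let $u'=sus$. Since $su\alpha<0$, we have $l(u')=l(u)-2$. Also $\dim E(u)=\dim E(u')$. Put $(v,w)=(sv',sw')$.
\end{itemize}
In both cases $u=wv^{-1}$. The inequality $l(u)\le l(w)+l(v)$ forces each multiplication by $s$ in the definition of $(v,w)$ to raise the length. This gives the two length formulas, and $v\le w$ by the subword criterion.

Finally, $l_\Delta(u)\le l(w)-l(v)=\dim E(u)$ by \eqref{eq:omit}, and $l_\Delta(u)\ge\dim E(u)$ by Lemma \ref{lem:orth}.
\end{proof}

The last assertion is a special case of a lemma of Carter \cite{C}.

\subsection{Proof of Theorem A}
Assume (1). By \eqref{eq:omit} and Lemma \ref{lem:orth}, every reduced subword with value $v$ of every reduced word of $w$ has pairwise orthogonal omitted roots. This gives (4) for every reduced word. Condition (4) for one word gives (3), by \eqref{eq:omit}.

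If (3) holds, then $vw^{-1}$ is an involution, and (1) holds by Lemma \ref{lem:orth}. For an involution, (1) and (2) are equivalent by Lemma \ref{lem:inv}. So the four conditions are equivalent.

By Proposition \ref{prop:rank}, $\pi$ vanishes at a point of $\oR{v}{w}$ if and only if (1) holds. \qed

\section{The Richardson varieties in the degeneracy locus}

In this section we prove Theorem B and all of Theorem C except the dimension formula.

\subsection{Attaching a projective line}

\begin{lemma}\label{lem:segre}
Let $P\supseteq B_+$ be a parabolic subgroup and $\alpha\in\Delta_+$. Let $Y\subseteq G/P$ be an irreducible closed subvariety that is fixed pointwise by $B_\alpha$ but not by $L_\alpha$. Then
\[
L_\alpha/B_\alpha\times Y\to G/P,\qquad(gB_\alpha,y)\mapsto gy,
\]
is a closed embedding.
\end{lemma}

\begin{proof}
Embed $G/P$ equivariantly in $\PP(V)$ for a $G$-module $V$. Decompose $V=\bigoplus_kS^k\C^2\otimes V_k$ under $L_\alpha\simeq SL_2(\C)$, and let $e$ span the $B_\alpha$-stable line in $\C^2$. The fixed locus of $B_\alpha$ in $\PP(V)$ is the disjoint union of the subspaces $\PP(e^k\otimes V_k)$. So $Y$ lies in one of them, and $k\ge1$ because $L_\alpha$ does not fix $Y$ pointwise. Our map is then a restriction of the Segre--Veronese embedding
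\[
\PP(\C^2)\times\PP(V_k)\to\PP(S^k\C^2\otimes V_k),\qquad([a],[y])\mapsto[a^k\otimes y].\qedhere
\]
\end{proof}

\subsection{The isomorphism with $(\cp)^d$}
Let $(v,w)\in\ECR(W)$. Fix a reduced word of $w$ and a reduced subword with value $v$ whose omitted roots $\gamma_1,\dots,\gamma_d$ are pairwise orthogonal. The following map is the one introduced in \cite{CMY}.

\begin{theorem}\label{thm:kappa}
The map $(g_1,\dots,g_d)\mapsto g_1\cdots g_dvB_+$ on $L_{\gamma_1}\times\dots\times L_{\gamma_d}$ descends to an isomorphism
\[
\kappa\colon L_{\gamma_1}/B_{\gamma_1}\times\dots\times L_{\gamma_d}/B_{\gamma_d}\longrightarrow\cR{v}{w}.
\]
\end{theorem}

\begin{proof}
By (R1), $\cR{v}{w}=X_v\cap X^w$ is irreducible of dimension $d$. So it suffices to show that $\kappa$ is a well-defined closed embedding with image in $X_v\cap X^w$. We induct on $l(w)$, the case $w=1$ being trivial.

Let $s=s_\alpha$ be the first letter of the word. By (R2), $X^w$ is $L_\alpha$-stable. Removing the first position leaves a reduced word of $w'=sw$ and a reduced subword, with value $v'$ say. Its omitted roots are the $s\gamma_j$ with $p_j>1$, and these are pairwise orthogonal. By induction, the corresponding map $\kappa'$ is an isomorphism onto
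\[
Y=\cR{v'}{w'}=X_{v'}\cap X^{w'}\subseteq X^w .
\]

\emph{Case 1: the subword contains the first letter.} Then $v'=sv$. Conjugation by $\dot s$ carries $(L_{s\gamma_j},B_{s\gamma_j})$ to $(L_{\gamma_j},B_{\gamma_j})$, and under these identifications $\kappa=\dot s\kappa'$. So $\kappa$ is a well-defined closed embedding with image $\dot sY\subseteq X^w$. The image also lies in $X_v$, because its dense subset $U_{-\gamma_1}\cdots U_{-\gamma_d}vB_+/B_+$ does.

\emph{Case 2: the subword omits the first letter.} Then $v'=v$, $\gamma_1=\alpha$, and $s\gamma_j=\gamma_j$ for $j\ge2$. Thus
\[
Y=X_v\cap X^{w'}=L_{\gamma_2}\cdots L_{\gamma_d}vB_+/B_+ .
\]
By \eqref{eq:omit} and orthogonality, $vw^{-1}\alpha=-\alpha$. Hence $v^{-1}\alpha=-w^{-1}\alpha>0$, that is, $sv>v$. By (R2), $X_v$ is $L_\alpha$-stable. It follows that $L_\alpha$ preserves $X_v\cap X^w$ and that $B_\alpha\subseteq B_+$ preserves $Y$.

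The torus $\alpha^\vee(\C^\times)$ commutes with $L_{\gamma_2},\dots,L_{\gamma_d}$ and fixes $vB_+$, so it acts trivially on $Y$. The kernel of the action of $B_\alpha$ on $Y$ is a normal subgroup, so it contains the commutators
\[
\alpha^\vee(t)u_\alpha(z)\alpha^\vee(t)^{-1}u_\alpha(z)^{-1}=u_\alpha((t^2-1)z).
\]
Therefore all of $B_\alpha$ fixes $Y$ pointwise. On the other hand, $\dot s$ moves $vB_+\in Y$. By Lemma \ref{lem:segre}, $L_\alpha/B_\alpha\times Y\to G/B_+$ is a closed embedding. Its image $L_\alpha Y$ lies in $X_v\cap X^w$, and its composite with $\mathrm{id}\times\kappa'$ is $\kappa$.
\end{proof}

\subsection{Proof of Theorem B}
The isomorphism $\kappa$ is $T$-equivariant for the action $z_j\mapsto\gamma_j(t)^{-1}z_j$ on $(\cp)^d$. The $\gamma_j$ are linearly independent, so the $T$-orbits are the $(\C^\times)^d$-orbits. These are the sets
\[
O_{J,K}=\{z\mid z_j=\infty\iff j\in J,\quad z_j\ne0\iff j\in K\},\qquad J\subseteq K\subseteq\{1,\dots,d\}.
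\]
The fixed point $O_{K,K}$ is sent to $v_KB_+$, where $v_K=\bigl(\prod_{k\in K}s_{\gamma_k}\bigr)v$. By (R1), $K\mapsto v_K$ is a bijection onto $[v,w]$.

Since the $\gamma_j$ are positive, the cocharacter $\mu(t)$ of (R3) moves each point of $O_{J,K}$ to $O_{K,K}$ as $t\to0$ and to $O_{J,J}$ as $t\to\infty$. Hence $\kappa(O_{J,K})\subseteq\oR{v_J}{v_K}$. Now $\cR{v}{w}$ is partitioned by the sets $\kappa(O_{J,K})$, and also by the nonempty sets $\oR{v'}{w'}$ with $v\le v'\le w'\le w$. Distinct pairs $(J,K)$ give distinct pairs $(v_J,v_K)$, so the two partitions coincide. Thus
\[
\kappa(O_{J,K})=\oR{v_J}{v_K},\qquad\text{and}\qquad v_J\le v_K\iff J\subseteq K .
\]
This proves (i) and (ii), and shows that $\oR{v}{w}\simeq(\C^\times)^d$ is one $T$-orbit.

Deodhar strata are $T$-stable, so $\oR{v}{w}$ has only one. For this stratum $n+m=d=n+2m$, so $m=0$ and $n=d$. By (R4), we obtain (iii) and (iv). \qed

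\subsection{The irreducible components}\label{sec:comp}
By Theorem A, the closed set $D_0(G/B_+,\pi)_{\red}$ is the union of the irreducible varieties $\cR{v}{w}$ with $(v,w)\in\ECR(W)$. By (R1), $\cR{v'}{w'}\subseteq\cR{v}{w}$ if and only if $(v',w')\le(v,w)$. So the components correspond to the maximal pairs.

Each component contains a $T$-fixed point. Every Bruhat cover lies in $\ECR(W)$ by \eqref{eq:omit}, so every $T$-fixed point is joined to the base point by a chain of curves inside the locus. This proves Theorem C(i).

Next we describe the strata near the base point.

\begin{lemma}\label{lem:base}
We have $(1,w)\in\ECR(W)$ if and only if $w=s_{i_1}\cdots s_{i_d}$ for pairwise orthogonal simple roots $\alpha_{i_1},\dots,\alpha_{i_d}$.
\end{lemma}

\begin{proof}
Such products satisfy condition (4). Conversely, for $v=1$ all letters are omitted, so (4) says that $\beta_1,\dots,\beta_d$ are pairwise orthogonal. If $\beta_j=\alpha_{i_j}$ for all $j<k$, then $\alpha_{i_k}=s_{i_{k-1}}\cdots s_{i_1}\beta_k=\beta_k$. By induction, $\beta_k=\alpha_{i_k}$ for all $k$.
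\end{proof}

Any pair above $(1,w)$ has the form $(1,w')$. For $G=SL_4(\C)$, the pairs $(1,s_2)$ and $(1,s_1s_3)$ are therefore both maximal. They give components of dimensions $1$ and $2$, so the locus is not equidimensional.

\subsection{Non-reducedness}
We prove Theorem C(iii). If all simple factors have rank one, then $G/B_+$ is a power of $\cp$. Each term of \eqref{eq:pi} is a bivector along one factor, so $\pi=0$, and $D_0(G/B_+,\pi)=G/B_+$ is reduced.

Otherwise, there are non-orthogonal simple roots $\alpha\ne\alpha'$, and $\delta=\alpha+\alpha'$ is a root. The open cell $B_-B_+/B_+\simeq U_-$ has coordinate ring $A=\C[x_\beta\mid\beta\in\Delta_+]$, where $x_\beta$ has $T$-weight $\beta$. The ideal $I\subseteq A$ of the degeneracy locus is generated by the brackets $\{x_\beta,x_\gamma\}$ with $\beta\ne\gamma$. Since $\pi$ is $T$-invariant, $\{x_\beta,x_\gamma\}$ has weight $\beta+\gamma$. In weight $\delta$ we therefore have
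\[
A_\delta=\C x_\alpha x_{\alpha'}\oplus\C x_\delta,\qquad I\cap A_\delta=\C\{x_\alpha,x_{\alpha'}\},
\]
and so $A_\delta\not\subseteq I$.

By Theorem A, the zero set of $I$ is the union of the $\oR{1}{w}$ with $w$ as in Lemma \ref{lem:base}. By Theorem \ref{thm:kappa}, such a stratum is parametrized by $u_{-\alpha_{i_1}}(z_1)\cdots u_{-\alpha_{i_d}}(z_d)B_+$ with $z_k\in\C^\times$. A function in $A_\delta$ pulls back to a polynomial in the $z_k$ of weight $\delta$, where $z_k$ has weight $\alpha_{i_k}$. This polynomial is zero, because $\alpha$ and $\alpha'$ cannot both occur among the pairwise orthogonal $\alpha_{i_k}$. Hence $A_\delta\subseteq\sqrt I$, and $I$ is not radical. \qed

\section{Partial flag varieties}

In this section we check that the same arguments apply to $G/P$ for a parabolic subgroup $P\supseteq B_+$.

Let $\eta\colon G/B_+\to G/P$ be the projection. Define $\pi_P$ on $G/P$ by formula \eqref{eq:pi}, so that $\pi_P(\eta(x))=d\eta(\pi(x))$. Let $W^P$ be the set of shortest representatives of the cosets in $W/W_P$, and put $\Pi_v^w=\eta(\oR{v}{w})$. The $P$-Bruhat order of \cite{KLS} is generated by the Bruhat covers whose two ends lie in different cosets of $W_P$.

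\begin{theorem}\label{thm:partial}
The variety $D_0(G/P,\pi_P)_{\red}$ is the disjoint union of the $\Pi_v^w$ with $(v,w)\in\ECR(W)$ and $w\in W^P$. For each such pair, $\eta$ restricts to an isomorphism
\[
(\cp)^{l(w)-l(v)}\simeq\cR{v}{w}\longrightarrow\overline{\Pi_v^w}.
\]
The $T$-orbits in $\overline{\Pi_v^w}$ are the $\Pi_{v'}^{w'}$ with $v\le v'\le w'\le w$. The Bruhat and $P$-Bruhat orders agree on $[v,w]$.
\end{theorem}

\begin{proof}
The conormal space of the orbit $B_+x$ at $x\in G/B_+$ is $\nn_+\cap\nn_x$, which lies in the kernel \eqref{eq:kernel}. So $\pi$ is tangent to the $B_+$-orbits. The cells $B_+wB_+/B_+$ with $w\in W^P$ map isomorphically onto the cells $B_+wP/P$, which partition $G/P$. For $x$ in one of the former cells, $\pi_P(\eta(x))=0$ is therefore equivalent to $\pi(x)=0$. The first claim now follows from Theorem A.

To see that $\eta$ embeds $\cR{v}{w}$, follow the induction in the proof of Theorem \ref{thm:kappa}. Since $w\in W^P$ and $w'=sw<w$, we have $w'\in W^P$ and $w'W_P\ne wW_P$. So $\eta$ embeds $Y$ by induction. In Case 1, $\cR{v}{w}=\dot sY$, and $\eta$ is equivariant. In Case 2, $\eta(Y)$ is fixed pointwise by $B_\alpha$ and contains the point $w'P$, which $\dot s$ moves. Hence Lemma \ref{lem:segre} applies to $\eta(Y)$, and $\eta$ embeds $\cR{v}{w}\simeq L_\alpha/B_\alpha\times Y$.

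The description of the $T$-orbits follows from Theorem B. Finally, $\eta$ separates the $T$-fixed points of $\cR{v}{w}$. So the elements of $[v,w]$ lie in distinct cosets of $W_P$, and every cover in $[v,w]$ is a cover in the $P$-Bruhat order.
\end{proof}

\section{The dimension of the degeneracy locus}

In this section we finish the proof of Theorem C(ii). By Theorem A, the stratum indexed by $(v,w)\in\ECR(W)$ has dimension $\dim E(vw^{-1})$.

\subsection{The upper bound}
The next lemma is a special case of Springer's theory of regular elements \cite{S}. We include the proof.

\begin{lemma}\label{lem:bound}
For every $u\in W$, $\dim E(u)\le\dim E(w_0)$.
\end{lemma}

\begin{proof}
Let $x\in E(u)$, and choose $y\in W$ with $yx$ dominant. The vector $-w_0yx=w_0yux$ is also dominant and lies in $Wx$. Each orbit has a unique dominant element, so $-w_0yx=yx$, that is, $x\in y^{-1}E(w_0)$. Thus the real vector space $E(u)$ is covered by the finitely many subspaces $y^{-1}E(w_0)$, and so it lies in one of them.
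\end{proof}

\subsection{A component of top dimension}
Lemma \ref{lem:inv} for $u=w_0$ gives $v\le w$ with $vw^{-1}=w_0$ and $l(w)-l(v)=\dim E(w_0)=l_\Delta(w_0)$. This pair satisfies condition (1) of Theorem A. Together with Lemma \ref{lem:bound}, this shows that
\[
\dim D_0(G/B_+,\pi)_{\red}=\dim E(w_0)=l_\Delta(w_0).
\]

\subsection{Kostant's cascade}
Let $\theta_1,\dots,\theta_r$ be the highest roots of the irreducible components of $\Delta$, and let $\Delta'$ be the subsystem of roots orthogonal to all of them. The cascade $\mathcal B$ consists of $\theta_1,\dots,\theta_r$ together with the cascade of $\Delta'$. Its elements are thus pairwise orthogonal. Kostant \cite{K} showed that $w_0=\prod_{\beta\in\mathcal B}s_\beta$, and we recall the reason.

The common stabilizer in $W$ of the $\theta_i$ is the Weyl group $W'$ of $\Delta'$. Since $w_0\theta_i=-\theta_i$, the element $s_{\theta_1}\cdots s_{\theta_r}w_0$ lies in $W'$. It makes every positive root of $\Delta'$ negative, so it is the longest element of $W'$. Induction on the rank gives the formula.

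By Lemma \ref{lem:orth}, $\dim E(w_0)=\sharp\mathcal B$. With the example in \S\ref{sec:comp}, this completes the proof of Theorem C(ii). \qed

\end{document}
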